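\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Jen}{\mathsf{Jen}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\z}{\mathsf{z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

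\title{Blocks with normal defect and abelian $p'$ inertial quotient via cocycle twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a block, over an algebraically closed field $k$ of characteristic
$p$, whose defect group $P$ is normal and whose inertial quotient $L$ is
abelian. Benson, Kessar and Linckelmann proved that it is a matrix algebra
over a quantised version of $k(P\rtimes R)$, for a certain subgroup $R$ of
$L$. We give a short proof, by grading $k(P\rtimes R)$ by $L/R$ and
identifying the basic algebra with a cocycle twist of this graded algebra.
Any presentation of $kP$ by eigenvectors for $L$ then yields a presentation
of the basic algebra, with a closed formula for the quantum parameters. We
illustrate the formula with two examples.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an algebraically closed field $k$ of that characteristic.
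Following earlier work of Brauer~\cite{Brauer}, Reynolds~\cite{Reynolds} and
Dade~\cite{Dade}, K\"ulshammer~\cite{Kulshammer} showed that a block over $k$
with a normal defect group $P$ is a matrix algebra over a twisted group
algebra $k_\alpha(P\rtimes L)$. Here $L$ is the inertial quotient, a
$p'$-subgroup of $\Aut(P)$, and $\alpha\in H^2(L,k^\times)$. For abelian $P$
and $L$, the basic algebra was determined by Benson and Green~\cite{BG} and
Holloway and Kessar~\cite{HK} when there is one simple module, and by Benson,
Kessar and Linckelmann~\cite{BKL19} in general. The last three authors
removed the hypothesis on $P$ in~\cite{BKL23}.

Our aim is to give a simpler proof of the main theorem of~\cite{BKL23}. Let
$P$ be any finite $p$-group, let $L$ be an abelian $p'$-subgroup of
$\Aut(P)$, and let $\alpha\in H^2(L,k^\times)$. Realise $\alpha$ by a central
$p'$-extension
\[ 1\to Z\to H\to L\to 1 \]
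and a faithful character $\chi\colon Z\to k^\times$, and put $R=Z(H)/Z\le L$.

\begin{theorem}[{\cite[Theorem~1.1]{BKL23}}]\label{th:main}
The algebra $k_\alpha(P\rtimes L)$ is a matrix algebra over its basic algebra
$\fA$, and $\fA$ is a quantised version of $k(P\rtimes R)$. That is, $\fA$
and $k(P\rtimes R)$ have explicit presentations on the same quiver, and the
relations of $\fA$ are obtained from those of $k(P\rtimes R)$ by multiplying
each path by an explicit non-zero scalar.
\end{theorem}

The scalars are given by~\eqref{eq:q} and the presentations by
Theorem~\ref{th:pres}. Theorem~\ref{th:jen} writes them out in the form used
in~\cite{BKL23}, together with the Poincar\'e--Birkhoff--Witt basis and the
associated graded algebra. All of this is deduced from the following
description of $\fA$, which involves no generators or relations.

\begin{theorem}\label{th:twist}
The class $\alpha$ is represented by a cocycle inflated from $L/R$, and
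$k(P\rtimes R)$ has a grading by $L/R$ with the following property. Let $\fA$
be the vector space $k(P\rtimes R)$ with the product
\[ a*b=\alpha(g,h)^{-1}ab\qquad(a\text{ of degree }g,\ b\text{ of degree }h). \]
Then $\fA$ is basic, and $k_\alpha(P\rtimes L)\cong\Mat_m(\fA)$, where
$m^2=|L:R|$.
\end{theorem}

The proof in~\cite{BKL23} begins in the associated graded algebra. It
computes relations among chosen generators, shows by a dimension count that
these are complete, splits off a matrix algebra, and then lifts everything to
$k_\alpha(P\rtimes L)$. Here the matrix algebra is split off first, by an
explicit bijection which exists for any algebra with an action of $L$.
Applying the same construction to a free algebra gives the presentation. The
Jennings--Quillen theorem is not used in the proofs of
Theorems~\ref{th:main} and~\ref{th:twist}. It enters only in
Section~\ref{se:jen}, to supply one particular presentation of $kP$.

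Two ingredients are taken from~\cite[Section~4]{BKL19}
and~\cite[Section~3]{BKL23}: the matrix subalgebra $\fM$ of
Section~\ref{se:twist}, and the device of multiplying an eigenvector by a
group element to make it commute with $\fM$. Twisting a graded algebra by a
cocycle is classical, and is a special case of the twists of
Zhang~\cite{Zhang}. Bazlov and Berenstein~\cite{BB} and Davies~\cite{Davies}
realise such a twist as a ring of invariants in a tensor product with a
twisted group algebra, and the case $R=1$ of Theorem~\ref{th:twist} is a
variant of this. In block theory, Eisele and Livesey~\cite{EL} describe a
family of blocks as twisted tensor products. The quiver is the usual one for
a skew group algebra; compare Reiten and Riedtmann~\cite{RR}. What we add is
the observation that the correcting group elements of~\cite{BKL19,BKL23} are
governed by a grading of the whole of $k(P\rtimes R)$, so that one identity
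replaces the calculations with individual relations. No result
of~\cite{BKL19,BKL23} is used, except as input to the first example in
Section~\ref{se:eg}.\bigskip

\noindent
{\bf Notation.}
For an abelian $p'$-group $X$ we write $\hat X=\Hom(X,k^\times)$. If
$\phi\in\hat R$ and $\psi\in\hat L$, then $\phi\psi$ means
$\phi\cdot(\psi|_R)$. An \emph{eigenvector} of character $\psi$ is an element
$a$ with ${}^ga=\psi(g)a$ for all $g\in L$. Paths in a quiver are composed
from right to left. The radical of an algebra $\Lambda$ is $J(\Lambda)$, and
$\gr_*\Lambda=\bigoplus_{r\ge0}J^r(\Lambda)/J^{r+1}(\Lambda)$. Numbering
in~\cite{BKL23} refers to the arXiv version of January 2022.

\section{The cocycle twist}\label{se:twist}

Represent $\alpha$ by a cocycle, and let $u_g$ $(g\in L)$ be the basis of
$k_\alpha L$ with $u_gu_h=\alpha(g,h)u_{gh}$. Then
\[ u_gu_hu_g^{-1}=\beta(g,h)u_h,\qquad\text{where }
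   \beta(g,h)=\alpha(g,h)\alpha(h,g)^{-1}. \]
The left hand formula shows that $\beta$ is multiplicative in each variable
and is unchanged by rescaling the $u_g$. Moreover $\beta(g,h)$ is the value
of $\chi$ on the commutator of lifts of $g$ and $h$ to $H$. As $\chi$ is
faithful,
\[ R=\{h\in L\mid \beta(g,h)=1\text{ for all }g\in L\}. \]
Put $\bar L=L/R$. The map $h\mapsto\beta(-,h)$ from $\bar L$ to
$\Hom(\bar L,k^\times)$ is injective, and hence is an isomorphism.

\begin{lemma}\label{le:normal}
The $u_g$ can be rescaled so that $u_gu_r=u_{gr}$ for all $g\in L$ and
$r\in R$. Then $u_1=1$, the cocycle $\alpha$ is inflated from $\bar L$, and
$k_\alpha\bar L\cong\Mat_m(k)$ with $m^2=|\bar L|$.
\end{lemma}

\begin{proof}
The $u_r$ $(r\in R)$ span a central subalgebra of $k_\alpha L$. Choose an
algebra homomorphism from it to $k$, and rescale each $u_r$ to have image
$1$. Then $u_ru_{r'}=u_{rr'}$, and in particular $u_1=1$. Now let $t$ run
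through coset representatives of $R$ in $L$, including $1$, and redefine
$u_{tr}$ to be $u_tu_r$. This gives $u_gu_r=u_{gr}$, whence
$\alpha(gr,hr')=\alpha(g,h)$ for $r,r'\in R$.

The algebra $k_\alpha\bar L$ is semisimple by Maschke's theorem. Conjugation
by its basis elements multiplies the basis element $h$ by the character
$\beta(-,h)$, which is non-trivial for $h\ne1$. So its centre is $k$, and it
is a matrix algebra.
\end{proof}

We keep this normalisation from now on. Let $\Lambda$ be any $k$-algebra, not
necessarily finite dimensional, on which $L$ acts by automorphisms. Then
$\Lambda=\bigoplus_{\psi\in\hat L}\Lambda_\psi$, where $\Lambda_\psi$ consists
of the eigenvectors of character $\psi$. Form the crossed product
\[ B=\bigoplus_{g\in L}\Lambda u_g,\qquad u_ga={}^ga\,u_g\quad(a\in\Lambda). \]
Its subalgebra $A=\bigoplus_{r\in R}\Lambda u_r$ is the untwisted skew group
algebra $\Lambda\rtimes R$. For $\Lambda=kP$ we have $B=k_\alpha(P\rtimes L)$
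and $A=k(P\rtimes R)$.

The elements $e_\phi=|R|^{-1}\sum_{r\in R}\phi(r)^{-1}u_r$, for
$\phi\in\hat R$, are the primitive idempotents of $kR\subseteq A$. They
commute with every $u_g$, and satisfy $u_re_\phi=\phi(r)e_\phi$ and
\begin{equation}\label{eq:ae}
ae_\phi=e_{\phi\psi}a\qquad(a\in\Lambda_\psi).
\end{equation}
Choose an extension $\xi_\phi\in\hat L$ of each $\phi\in\hat R$. The
character $\psi\xi_\phi\xi_{\phi\psi}^{-1}$ is trivial on $R$, so there is a
unique $\gamma(\psi,\phi)\in\bar L$ with
\begin{equation}\label{eq:gamma}
\beta(-,\gamma(\psi,\phi))=\psi\,\xi_\phi\,\xi_{\phi\psi}^{-1}.
\end{equation}
It is immediate that $\gamma(1,\phi)=1$ and
$\gamma(\psi',\phi\psi)\gamma(\psi,\phi)=\gamma(\psi'\psi,\phi)$. Since
$A=\bigoplus_{\psi,\phi}\Lambda_\psi e_\phi$, these identities
and~\eqref{eq:ae} show that the following defines a grading of the algebra
$A$, with $kR\subseteq A_1$.

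\begin{defn}\label{def:A}
Grade $A=\bigoplus_{g\in\bar L}A_g$ by placing $\Lambda_\psi e_\phi$ in degree
$\gamma(\psi,\phi)$. Let $\fA(\Lambda)$ be the vector space $A$ with the
product
\[ a*b=\alpha(g,h)^{-1}ab\qquad(a\in A_g,\ b\in A_h). \]
\end{defn}

By the cocycle identity, $\fA(\Lambda)$ is an associative algebra, with the
same identity element as $A$. Juxtaposition will always denote the original
product.

\begin{theorem}\label{th:split}
We have $B\cong\fA(\Lambda)\otimes_k k_\alpha\bar L\cong\Mat_m(\fA(\Lambda))$.
\end{theorem}

\begin{proof}
For $g\in L$ set
\[ v_g=u_g\sum_{\phi\in\hat R}\xi_\phi(g)^{-1}e_\phi. \]
Then $v_gv_h=\alpha(g,h)v_{gh}$, and $v_r=1$ for $r\in R$. So $v_g$ depends
only on the image of $g$ in $\bar L$. As $v_g$ differs from $u_g$ by a unit
of $kR$ commuting with $u_g$, the $v_g$ $(g\in\bar L)$ form a basis of $B$ as
a left $A$-module. In particular they span a subalgebra
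$\fM\cong k_\alpha\bar L$.

For $a\in\Lambda_\psi$ and $h\in L$, equation~\eqref{eq:ae} gives
\[ v_h\,ae_\phi=\xi_{\phi\psi}(h)^{-1}u_h\,ae_\phi
   =\xi_{\phi\psi}(h)^{-1}\psi(h)\,ae_\phi\,u_h
   =\xi_{\phi\psi}(h)^{-1}\psi(h)\xi_\phi(h)\,ae_\phi\,v_h. \]
By~\eqref{eq:gamma}, this says that conjugation by $v_h$ multiplies $A_g$ by
$\beta(h,g)$. It multiplies $v_g$ by the same scalar. So the linear map
\[ \theta\colon A\to B,\qquad\theta(a)=av_g^{-1}\quad(a\in A_g) \]
takes its values in the centraliser of $\fM$. Hence, for $a\in A_g$ and
$b\in A_h$,
\[ \theta(a)\theta(b)=av_g^{-1}\theta(b)=a\,\theta(b)v_g^{-1}
   =ab\,(v_gv_h)^{-1}=\alpha(g,h)^{-1}\theta(ab)=\theta(a*b). \]
Thus $a\otimes v\mapsto\theta(a)v$ is an algebra homomorphism
$\fA(\Lambda)\otimes_k\fM\to B$. It maps $A_g\otimes v_h$ bijectively onto
$A_gv_{g^{-1}h}$, and $B$ is the direct sum of these subspaces over all
$g,h\in\bar L$. So it is an isomorphism, and Lemma~\ref{le:normal} completes
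the proof.
\end{proof}

\begin{prop}\label{pr:basic}
Let $J=J(kP)$ and $\fA=\fA(kP)$. Then $\fA$ is basic,
$J^r(\fA)=\bigoplus_\phi J^re_\phi$ for all $r\ge0$, and
$\gr_*\fA\cong\fA(\gr_*kP)$.
\end{prop}

\begin{proof}
Put $N_r=\bigoplus_\phi J^re_\phi$. Each $J^r$ is spanned by eigenvectors.
For eigenvectors $a$ and $b$, with $b$ of character $\psi$, the product
$(ae_{\phi'})*(be_\phi)$ is zero if $\phi'\ne\phi\psi$, and is $abe_\phi$
times a non-zero scalar if $\phi'=\phi\psi$. So $N_r*N_{r'}=N_{r+r'}$.
Therefore $N_1$ is a nilpotent ideal, and the quotient $\fA/N_1\cong kR$ is a
product of copies of $k$. This proves the first two statements. The third
follows because the scalars depend only on $\phi$ and the characters of $a$
and $b$.
\end{proof}

Lemma~\ref{le:normal}, Theorem~\ref{th:split} and Proposition~\ref{pr:basic}
together prove Theorem~\ref{th:twist}.

\section{The quantised presentation}\label{se:pres}

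Let $a_1,\dots,a_n\in\Lambda$ be eigenvectors of characters
$\eta_1,\dots,\eta_n$, and let $\phi\in\hat R$. Put
$\phi_i=\phi\eta_{i+1}\cdots\eta_n$ and $\gamma_i=\gamma(\eta_i,\phi_i)$, and
define
\begin{equation}\label{eq:q}
q_\phi(\eta_1,\dots,\eta_n)=\prod_{i=1}^{n-1}
\alpha(\gamma_i,\gamma_{i+1}\cdots\gamma_n)\in k^\times.
\end{equation}
By~\eqref{eq:ae}, the ordinary product of the elements $a_ie_{\phi_i}$ is
$a_1\cdots a_ne_\phi$. So Definition~\ref{def:A} gives
\begin{equation}\label{eq:rule}
a_1\cdots a_ne_\phi=q_\phi(\eta_1,\dots,\eta_n)\,
(a_1e_{\phi_1})*\cdots*(a_ne_{\phi_n}).
\end{equation}

Now let $F=k\langle x_1,\dots,x_d\rangle$ be a free algebra, on which $L$ acts
so that $x_i$ is an eigenvector of character $\psi_i$. Let $Q$ be the quiver
with vertex set $\hat R$ and arrows
\[ \phi\xrightarrow{\quad\x_{i,\phi}\quad}\phi\psi_i
   \qquad(1\le i\le d,\ \phi\in\hat R). \]
A word $w=x_{i_1}\cdots x_{i_n}$ and a vertex $\phi$ determine a unique path
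$\pi_\phi(w)$ which starts at $\phi$ and spells $w$, and every path arises
once in this way. Write $q_\phi(w)=q_\phi(\psi_{i_1},\dots,\psi_{i_n})$, with
$q_\phi(w)=1$ for the empty word. For $f=\sum_wc_ww\in F$, define elements of
the path algebra $kQ$ by
\[ [f]_\phi=\sum_wc_w\,\pi_\phi(w),\qquad
   \langle f\rangle_\phi=\sum_wc_w\,q_\phi(w)\,\pi_\phi(w). \]

\begin{theorem}\label{th:pres}
Let $\Lambda=F/I$, where the ideal $I$ is generated by a set $\cS$ of
eigenvectors. Then
\begin{align*}
\Lambda\rtimes R&\cong kQ/(\,[f]_\phi\mid f\in\cS,\ \phi\in\hat R\,),\\
\fA(\Lambda)&\cong kQ/(\,\langle f\rangle_\phi\mid f\in\cS,\ \phi\in\hat R\,).
\end{align*}
\end{theorem}

\begin{proof}
By~\eqref{eq:ae}, there is an algebra homomorphism $kQ\to\fA(F)$ sending the
vertex $\phi$ to $e_\phi$ and the arrow $\x_{i,\phi}$ to $x_ie_\phi$.
By~\eqref{eq:rule}, it sends the basis $\{q_\phi(w)\pi_\phi(w)\}$ to the basis
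$\{we_\phi\}$. So it is an isomorphism, and it takes $\langle f\rangle_\phi$ to
$fe_\phi$.

The map $F\to\Lambda$ induces a surjective algebra homomorphism
$\fA(F)\to\fA(\Lambda)$ with kernel $\bigoplus_\phi Ie_\phi$. This kernel is
spanned by the elements $wfw'e_\phi$, with $f\in\cS$ and $w,w'$ words.
By~\eqref{eq:rule}, such an element is a scalar multiple of
$(we_{\phi''})*(fe_{\phi'})*(w'e_\phi)$ for suitable $\phi'$ and $\phi''$. So
the kernel is the ideal generated by the $fe_\phi$ with $f\in\cS$, which
proves the second isomorphism. The first is proved by the same argument, with
the ordinary product in place of $*$ and $1$ in place of every $q_\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:twist}, $k_\alpha(P\rtimes L)$ is a matrix algebra over
the basic algebra $\fA(kP)$. Choose eigenvectors generating $kP$. They
determine an $L$-equivariant surjection $F\to kP$, whose kernel is $L$-stable
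and hence generated by eigenvectors. Now apply Theorem~\ref{th:pres}.
\end{proof}

\section{The Jennings relations and the associated graded}\label{se:jen}

We now feed into Theorem~\ref{th:pres} the presentation of $kP$ that
underlies~\cite{BKL23}. Keep $J=J(kP)$, and let $\ell$ be minimal with
$J^\ell=0$.

We use the following theorem of Jennings~\cite{Jennings} and
Quillen~\cite{Quillen}; see also~\cite[Section~3.14]{Benson}. Let
$D_r=\{g\in P\mid g-1\in J^r\}$. Commutators and $p$th powers make
$\Jen_*(P)=\bigoplus_{r\ge1}k\otimes_{\mathbb F_p}D_r/D_{r+1}$ a graded
restricted Lie algebra, and the map $gD_{r+1}\mapsto(g-1)+J^{r+1}$ identifies
its restricted enveloping algebra with $\gr_*kP$. This identification visibly
commutes with $L$.

Choose a basis $\bar w_1,\dots,\bar w_n$ of $\Jen_*(P)$ consisting of
homogeneous eigenvectors, with degrees $\delta_1\le\dots\le\delta_n$ and
characters $\psi_1,\dots,\psi_n$. Thus $|P|=p^n$. Lift $\bar w_i$ to an
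eigenvector $w_i\in J^{\delta_i}$ of character $\psi_i$. For a sequence of
indices $\ba=(i_1,\dots,i_r)$, put $w_\ba=w_{i_1}\cdots w_{i_r}$, and call
$\delta_{i_1}+\dots+\delta_{i_r}$ its \emph{weight}. Let $\cB$ be the set of
non-decreasing sequences, including the empty one, in which each index occurs
fewer than $p$ times. The restricted Poincar\'e--Birkhoff--Witt
theorem~\cite[Chapter~V]{Jacobson} says that the products $\bar w_\ba$
$(\ba\in\cB)$ form a basis of $\gr_*kP$. So the $w_\ba$ with $\ba\in\cB$ of
weight at least $r$ form a basis of $J^r$, and there are unique scalars with
\begin{equation}\label{eq:kP}
w_jw_i-w_iw_j=\sum_{\ba\in\cB}c_{j,i}^\ba w_\ba\quad(i<j),\qquad\quad
w_i^p=\sum_{\ba\in\cB}b_i^\ba w_\ba.
\end{equation}
Every term occurring on the right has the same character as the left hand
side, and at least its weight. Those of equal weight we call \emph{leading}.
They are single letters, and their coefficients are the structure constants
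of $\Jen_*(P)$.

Let $w_1,\dots,w_d$ be the $w_i$ with $\delta_i=1$. They give a basis of
$J/J^2$, so the map $F\to kP$, $x_i\mapsto w_i$, takes the span of the words
of length at least $r$ onto $J^r$. We may therefore choose an eigenvector
$W_i\in F$ of character $\psi_i$ which maps to $w_i$ and involves only words
of length at least $\delta_i$, taking $W_i=x_i$ for $i\le d$. Let $\bar W_i$
be its component of length $\delta_i$.

\begin{lemma}\label{le:kP}
The algebra $kP$ is the quotient of $F$ by the words of length $\ell$ and the
relations~\eqref{eq:kP}, with $W_i$ in place of $w_i$. The algebra $\gr_*kP$
is the quotient of $F$ by the relations~\eqref{eq:kP}, with $\bar W_i$ in
place of $w_i$ and only the leading terms kept on the right.
\end{lemma}

\begin{proof}
The first quotient maps onto $kP$. It is spanned by the products $W_\ba$ over
all sequences $\ba$, and those of weight at least $\ell$ vanish. If
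$\ba\notin\cB$, then $\ba$ has two adjacent entries out of order or $p$
consecutive equal entries. The corresponding relation rewrites $W_\ba$ using
sequences of greater weight, or of the same weight and smaller length, or of
the same weight and length and with fewer inversions. This process
terminates, so the quotient has dimension at most $|\cB|=|P|$. The same
argument applies to $\gr_*kP$, where the weight never changes.
\end{proof}

Put $\w_{i,\phi}=\langle W_i\rangle_\phi\in kQ$; for $i\le d$ this is the
arrow $\x_{i,\phi}$. For $\ba=(i_1,\dots,i_r)$, put
\[ \w_{\ba,\phi}=\w_{i_1,\phi\psi_{i_2}\cdots\psi_{i_r}}\cdots
   \w_{i_{r-1},\phi\psi_{i_r}}\w_{i_r,\phi},\qquad
   q_\phi(\ba)=q_\phi(\psi_{i_1},\dots,\psi_{i_r}), \]
where the empty sequence gives the vertex $\phi$ and the scalar $1$.

\begin{theorem}\label{th:jen}
The basic algebra $\fA$ of $k_\alpha(P\rtimes L)$ has quiver $Q$. It is the
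quotient of $kQ$ by the paths of length $\ell$ and, for all $\phi\in\hat R$,
the relations
\begin{align*}
q_\phi(j,i)\,\w_{j,\phi\psi_i}\w_{i,\phi}
-q_\phi(i,j)\,\w_{i,\phi\psi_j}\w_{j,\phi}
&=\sum_{\ba\in\cB}c_{j,i}^\ba\,q_\phi(\ba)\,\w_{\ba,\phi}
&&(1\le i<j\le n),\\
q_\phi(i,\dots,i)\,\w_{i,\phi\psi_i^{p-1}}\cdots\w_{i,\phi\psi_i}\w_{i,\phi}
&=\sum_{\ba\in\cB}b_i^\ba\,q_\phi(\ba)\,\w_{\ba,\phi}
&&(1\le i\le n).
\end{align*}
The $\w_{\ba,\phi}$ with $\ba\in\cB$ and $\phi\in\hat R$ form a basis of $\fA$,
so $\dim\fA=|P|\cdot|R|$.

These two families of relations, with $\bar W_i$ in place of $W_i$ and only
the leading terms kept on the right, present $\gr_*\fA$, and
$\gr_*k_\alpha(P\rtimes L)\cong\Mat_m(\gr_*\fA)$. Replacing every $q_\phi$ by
$1$, also in the definition of $\w_{i,\phi}$, gives presentations of
$k(P\rtimes R)$ and $\gr_*k(P\rtimes R)$.
\end{theorem}

\begin{proof}
In $\fA(F)\cong kQ$, equation~\eqref{eq:rule} reads
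$\langle W_\ba\rangle_\phi=q_\phi(\ba)\w_{\ba,\phi}$, and similarly for the
$\bar W_i$ and for the ordinary product. So all the presentations follow from
Theorem~\ref{th:pres} and Lemma~\ref{le:kP}, using
$\gr_*\fA\cong\fA(\gr_*kP)$ and, by the same proof,
$\gr_*k(P\rtimes R)\cong(\gr_*kP)\rtimes R$. The image of $\w_{\ba,\phi}$ in
$\fA$ is $q_\phi(\ba)^{-1}w_\ba e_\phi$, which gives the basis. By
Proposition~\ref{pr:basic}, the arrows map to a basis of $J(\fA)/J^2(\fA)$, so
$Q$ is the quiver of $\fA$. Finally, passing to the associated graded
commutes with forming matrix algebras.
\end{proof}

\begin{remark}
In~\cite{BKL23} the vertices are the characters of $Z(H)$ lying over $\chi$;
dividing by a fixed one identifies them with $\hat R$. With matching choices
of the $\xi_\phi$, the element $g_{i,\phi}\in H$ used there is a lift of
$\gamma(\psi_i,\phi)^{-1}$. So the generators of the basic algebra
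in~\cite[Section~4]{BKL23} are non-zero scalar multiples of our
$\theta(w_ie_\phi)$, and the two constructions give the same subalgebra of
$k_\alpha(P\rtimes L)$.
\end{remark}

\section{Examples}\label{se:eg}

In both examples $L=\langle s\rangle\times\langle t\rangle$, with $s$ and $t$
of even order, and
\[ \alpha(t^as^b,t^cs^d)=(-1)^{bc}. \]
We write $\ii$ for a square root of $-1$ in $k$.

\subsection*{An extraspecial defect group of order $27$}
Let $p=3$, let $P$ be extraspecial of order $27$ and exponent $3$, and let
$L\cong C_2\times C_2$. Here $s$ inverts the first generator of $P$ and fixes
the second, and $t$ does the opposite. By~\cite[Theorem~1.3]{BKL23}, $kP$ has
generators $x,y,z$ and defining relations
\[ x^3=y^3=0,\qquad xy-yx=z,\qquad xz-zx=zyz,\qquad yz-zy=-zxz, \]
where $s$ negates $x$ and $z$ and fixes $y$, while $t$ negates $y$ and $z$
and fixes $x$. We have $R=1$, and $x,y,z$ have degrees $t,s,ts$.
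By~\eqref{eq:q}, the scalar $q$ is $-1$ on $yx$, $zx$ and $yz$, and is $1$ on
the other words which occur. So Theorem~\ref{th:pres} presents the basic
algebra by
\[ \x^3=\y^3=0,\qquad\x\y+\y\x=\z,\qquad\x\z+\z\x=\z\y\z,\qquad
   \y\z+\z\y=\z\x\z. \]
Multiplying $\x,\y,\z$ by $\ii,\ii,-1$ changes the signs of the last two
right hand sides, and gives the second half of~\cite[Theorem~1.3]{BKL23}.

\subsection*{Two simple modules}
Let $p\equiv1\pmod 4$, $P=C_p\times C_p$ and $L\cong C_4\times C_2$. Let $s$
act faithfully on the first factor of $P$ and $t$ on the second, each fixing
the other factor. Then $kP=k[x,y]/(x^p,y^p)$, where $x$ and $y$ are
eigenvectors whose characters satisfy
\[ \psi_1(s)=\ii,\quad\psi_1(t)=1,\qquad\psi_2(s)=1,\quad\psi_2(t)=-1 \]
for a suitable choice of $\ii$. The subgroup $R=\langle s^2\rangle$ has no
complement in $L$. Write $\hat R=\{+,-\}$, and take $\xi_+=1$ and
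$\xi_-=\psi_1$. The arrows $\x_\pm$ go from $\pm$ to $\mp$, and the arrows
$\y_\pm$ are loops. By~\eqref{eq:gamma},
\[ \gamma(\psi_1,+)=1,\qquad\gamma(\psi_1,-)=tR,\qquad\gamma(\psi_2,\pm)=sR. \]
So the basic algebra is defined by the vanishing of the paths spelling $x^p$
and $y^p$, together with
\[ \x_+\y_+=\y_-\x_+,\qquad\x_-\y_-=-\y_+\x_-. \]
Here the degree of $xe_\phi$ depends on $\phi$, so the grading of
Definition~\ref{def:A} is not induced by a grading of $kP$.

\end{document}
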